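\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sT}{{\mathrm{T}}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\Adv}{\mathrm{Adv}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Tensor estimation with arbitrary generative priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spiked matrix and tensor models when the spike is a centered Lipschitz function of a Gaussian latent vector, for example the output of a trained network of any architecture. We prove a dimension-free inequality which shows that the overlap of two independent spikes is Gaussian far into its tails, with variance $1/d$, where $d$ is the participation ratio of the covariance of the prior. Under a mild condition, which cannot be dropped, the low-degree detection threshold is then exactly $d/2$ for matrices and of order $d^{r/2}$ for tensors of order $r$. Efficient algorithms that use only the covariance reach these values. The statistical threshold is at most the latent dimension, up to a logarithm. A generative prior therefore creates a computational gap whenever it compresses the signal much better than a linear model. For bounded, well-conditioned generators we prove that the minimum mean square error always jumps for tensors, and that it jumps for matrices unless a spectral method reaches the statistical threshold. For random networks the gap can grow exponentially with the depth. We also answer a question of Luneau and Macris: the jump in their matrix example persists at every ratio of signal to latent dimensions.
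\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} generative model describes a signal $X\in\R^n$ as the image $G(S)$ of a latent vector $S\in\R^p$, with $p$ typically much smaller than $n$ \cite{Bora}. Like sparsity, such a model lowers the signal-to-noise ratio (SNR) needed for estimation. With sparsity, much of this gain appears to be out of reach of efficient algorithms. It has been hoped that generative priors behave better, and the spiked matrix model has been the main testing ground. Aubin \emph{et al.} \cite{Aubin} found no algorithmic gap for one random layer with a linear, sign or ReLU activation. They also proposed a spectral method built from the covariance of the prior and applied it to real images. Cocola, Hand and Voroninski \cite{Cocola} proved that the least-squares landscape is benign for expansive random ReLU networks. Luneau and Macris \cite{LM} computed the mutual information for tensors with one random layer. They observed numerically that, for centered priors, the transition of the minimum mean square error (MMSE) stays discontinuous. For matrices they gave an activation with a discontinuous transition at small $\alpha=n/p$, and asked whether the discontinuity disappears at large $\alpha$. These analyses rest on random or random-like weights. As noted in \cite{Aubin}, one would like a theory that covers trained networks.

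In this work we give such a theory for the onset of detection and recovery. We let $G$ be any Lipschitz map with centered output, so that nothing is assumed about the architecture or the distribution of the weights. Two different dimensions govern the problem. The statistical threshold is at most the \emph{latent} dimension $p$, up to a logarithm. The computational threshold is set by the \emph{linear} dimension $d=(\tr\Sigma)^2/\tr\Sigma^2$, where $\Sigma$ is the covariance of $X$. For matrices we determine it with its sharp constant in the low-degree polynomial model. Under a standard cryptographic assumption, no polynomial-time algorithm improves this constant for all generators. Thus the nonlinear part of the structure does not move the computational threshold. The hope above fails whenever $d$ is much larger than $p$, which is the situation in which a nonlinear prior is most useful.

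For priors with independent entries, the corresponding low-degree thresholds are due to Kunisky, Wein and Bandeira \cite{KWB}. Discontinuous transitions for independent or spherical priors are studied in \cite{Lesieur,JLM}. Hard phases have been predicted from replica formulas for certain random generative priors in other observation models \cite{AubinPR,Duranthon}. Recent work develops low-degree lower bounds for estimation and relates them to message passing and to the law of the overlap \cite{FuSohn,FJSW,TWZ}. What was missing for a general generator is control of this law.

Our main technical result supplies that control. Gaussian concentration and the Hanson--Wright inequality of \cite{Adamczak} bound the overlap through the Lipschitz constant alone, and can overestimate its variance by a polynomial factor. We obtain its true variance, with an error term as small as for a Gaussian prior up to one order in the expansion. We use a martingale embedding, in the spirit of the central limit theorem of Jiang, Lee and Vempala \cite{JLV} for inner products of log-concave vectors. No replica formula is needed.

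Section~\ref{sec:results} contains the model, the results and examples. The overlap inequality is proved in Section~\ref{sec:overlap}. Sections~\ref{sec:comp} and~\ref{sec:stat} treat the computational and statistical thresholds, and Section~\ref{sec:random} treats random networks. The algorithms for matrices are analyzed in the appendices.

\section{Statistical and computational thresholds for a general generative prior}\label{sec:results}
Let $S\sim\cN(0,I_p)$ and $X=G(S)\in\R^n$, where the known map $G$ satisfies:
\begin{enumerate}[label=(H\arabic*),nosep]
\item\label{H1} $\|G(s)-G(s')\|\le \|s-s'\|/\sqrt N$ for all $s,s'\in\R^p$, for some $N>0$.
\item\label{H2} $\E X=0$ and $\E\|X\|^2=1$.
\end{enumerate}
Set $\Sigma\triangleq\E XX^\sT$ and $d\triangleq1/\tr\Sigma^2$. The Gaussian Poincar\'e inequality gives $\Sigma\preceq I/N$ and $N\le p$. Hence $N\le d\le n$. We call $G$ \emph{well conditioned} if $p=O(N)$.

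For a fixed order $r\ge2$ we observe
\begin{equation}\label{eq:model}
Y=\sqrt\lambda\,X^{\otimes r}+Z,
\end{equation}
where $Z\in(\R^n)^{\otimes r}$ has independent standard Gaussian entries. After symmetrization this is the model of \cite{LM}, up to the diagonal entries. Their SNR equals $r!\,\lambda/(n\rho_x^r)$, where $\rho_x$ is their second moment per entry. Let $\PP_\lambda$ be the law of $Y$, and let
\[
\MMSE(\lambda)\triangleq\E\big\|X^{\otimes r}-\E[X^{\otimes r}|Y]\big\|^2 .
\]
Asymptotic statements refer to sequences of generators with $N\to\infty$. Then $\|X\|\to1$ in every $L^k$, so the estimator $0$ has error $1+o(1)$. \emph{Weak recovery} means $\limsup\MMSE<1$. We measure the power of polynomial tests by
\[
\Adv_D(\lambda)\triangleq\sup_{\deg f\le D}\frac{\E_{\PP_\lambda}f}{\sqrt{\E_{\PP_0}f^2}} .
\]

\subsection{Main results}
Let $X'$ be an independent copy of $X$. The \emph{overlap} $R\triangleq\langle X,X'\rangle$ has mean zero and variance $1/d$.

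\begin{theorem}[Overlap inequality]\label{thm:overlap}
Suppose that \ref{H1} and \ref{H2} hold. For all $|\theta|\le N/10$,
\begin{equation}\label{eq:overlap}
\Big|\ln\E\,e^{\theta R}-\frac{\theta^2}{2d}\Big|\le\frac{15\,|\theta|^3}{Nd}.
\end{equation}
\end{theorem}

In particular, $\sqrt d\,R$ converges to $\cN(0,1)$ under the condition
\begin{enumerate}[label=(H\arabic*),nosep,start=3]
\item\label{H3} $d=o(N^2)$.
\end{enumerate}
Every well-conditioned generator with $n=o(p^2)$ satisfies \ref{H3}.

\begin{theorem}[Computational threshold]\label{thm:comp}
Suppose that \ref{H1}--\ref{H3} hold, and fix $\epsilon\in(0,1)$. Below, $c>0$ depends only on $r$, and the algorithms use no information on the prior other than $\Sigma$.
\begin{enumerate}[label=(\alph*),nosep]
\item Let $r=2$ and $\lambda\le(1-\epsilon)d/2$. Then $\Adv_D(\lambda)^2\le1+4/\epsilon$ for all $D\le c\epsilon^2N^2/d$.
\item Let $r=2$ and $\lambda\ge(1+\epsilon)d/2$. For every $\delta>0$, a polynomial-time test distinguishes $\PP_\lambda$ from $\PP_0$ with error probabilities at most $\delta+o(1)$.
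\item In case (b), assume also that $\|\Sigma\|=O(1/d)$. Then a spectral method returns a unit vector $\hat x$ such that $\langle\hat x,X\rangle^2$ exceeds a positive constant with probability $1-o(1)$.
\item Let $r\ge3$. If $D\le cN^2/d$ and $\lambda\le c\,d^{r/2}D^{1-r/2}$, then $\Adv_D(\lambda)^2\le3$. If $\lambda/d^{r/2}\to\infty$, a quadratic test has vanishing error probabilities.
\end{enumerate}
\end{theorem}

The lower bounds concern testing. They bear on estimation through the usual splitting argument. An observation at SNR $(1+\epsilon)\lambda$ can be split into independent observations at SNRs $\lambda$ and $\epsilon\lambda$. An estimate $\hat x$ as in (c), computed from the first, gives a test by correlating $\hat x^{\otimes r}$ with the second.

A bounded advantage at degrees $D\gg\ln n$ is standard evidence of hardness \cite{KWB}, but it is not a proof against all efficient algorithms. For some generators such a proof is available from a cryptographic assumption \cite{AK}:
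\begin{itemize}[nosep,leftmargin=3.6em]
\item[(PRG)] For some $k$ and $\delta>0$ there are maps $\{\pm1\}^s\to\{\pm1\}^{\lceil s^{1+\delta}\rceil}$, with each output depending on at most $k$ inputs, whose value at a uniform input cannot be distinguished from uniform with non-negligible advantage by circuits of polynomial size.
\end{itemize}

\begin{proposition}[The constant $1/2$ cannot be improved]\label{prop:prg}
Assume (PRG), and let $r=2$ and $\epsilon\in(0,1)$. There are generators satisfying \ref{H1}--\ref{H3} with the following properties at $\lambda=(1-\epsilon)d/2$. The MMSE tends to $0$. Yet no test of polynomial size has vanishing errors, and every unit-norm estimator of polynomial size has $\E\langle\hat x,X\rangle^2\to0$.
\end{proposition}

The next result is unconditional.

\begin{theorem}[Statistical threshold and order of the transition]\label{thm:stat}
Suppose that \ref{H1} and \ref{H2} hold and that $N\to\infty$.
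\begin{enumerate}[label=(\alph*),nosep]
\item Weak recovery is possible if $\lambda\ge3p\ln(2rp/N)$. The MMSE tends to $0$ if $\lambda\gg p\ln(2p/N)$.
\item Assume also that $p=O(N)$ and $\sup_s\|G(s)\|=O(1)$. Pass to any subsequence along which $N/d\to v$ and $\MMSE(tN)\to\mathrm{mmse}(t)$ for all $t\ge0$. Then $t_c\triangleq\sup\{t:\mathrm{mmse}(t)=1\}$ lies in $(0,\infty)$. If $r\ge3$, then $\mathrm{mmse}$ is discontinuous at $t_c$. If $r=2$, then $2vt_c\le1$, and $\mathrm{mmse}$ is discontinuous at $t_c$ whenever $2vt_c<1$.
\end{enumerate}
\end{theorem}

For tensors, part (b) proves the observation of \cite{LM} for all such generators. For matrices it gives a dichotomy. Either $2vt_c=1$, and a spectral method reaches the statistical threshold. Or the MMSE jumps, and on the interval $t_c<t<1/(2v)$ recovery is possible while the advantage stays bounded at low degree. In particular, a continuous transition is always reached in polynomial time.

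\subsection{Examples of gaps and discontinuous transitions}
By Theorems~\ref{thm:comp} and~\ref{thm:stat}, under \ref{H3} the matrix problem has a gap as soon as $d>7p\ln(4p/N)$. This happens for standard random networks. Let $W_1\in\R^{n\times p}$ and $W_2,\dots,W_L\in\R^{n\times n}$ have independent standard Gaussian entries, with $n/p\to\alpha$. Let $\varphi$ be odd and bounded, with $\E\varphi(g)^2=1$ for $g\sim\cN(0,1)$. Set $\kappa\triangleq(\E\,g\varphi(g))^2<1$ and
\begin{equation}\label{eq:net}
x^1=\varphi(W_1S/\sqrt p),\qquad x^{j+1}=\varphi(W_{j+1}x^j/\sqrt n),\qquad X=x^L/\sqrt n .
\end{equation}

\begin{theorem}[Random networks]\label{thm:random}
Let $r=2$.
\begin{enumerate}[label=(\alph*),nosep]
\item Let $L=1$, and let $\varphi(z)$ be proportional to $\sign(z)\mathbf 1\{|z|>a\}$, with $a=3$ or $a$ large enough. For \emph{every} $\alpha\in(0,\infty)$, each subsequential limit of $t\mapsto\MMSE(tn)$, averaged over $W_1$, is discontinuous at its threshold $t_c\in(0,\infty)$.
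\item Let $\varphi$ be Lipschitz and $\alpha\ge1$. With probability $1-o(1)$ over the weights, and after rescaling $X$ by $1+o(1)$, the hypotheses of Theorems~\ref{thm:comp} and~\ref{thm:stat} hold. Moreover, in probability,
\begin{equation}\label{eq:deep}
\frac pd\;\longrightarrow\;\kappa^{2L}+\frac1\alpha\sum_{j=0}^{L-1}\kappa^{2j}.
\end{equation}
There are $C,c>0$, depending only on $\varphi$, such that weak recovery is possible at $\lambda=CLp$, while the computational threshold $d/2$ is at least $c\min\{\alpha,\kappa^{-2L}\}\,p$.
\end{enumerate}
\end{theorem}

Part (a) concerns the example of \cite{LM}, and answers the question asked there in the negative. Part (b) applies, for instance, to a normalized $\tanh$. Every such activation has a hard phase in a deep and expansive network. For $L=1$, formula \eqref{eq:deep} reads $n/d\to1+\alpha\kappa^2$. With $\kappa=1$ and $\kappa=2/\pi$, this expression gives the critical noise levels found in \cite{Aubin} for the linear and sign activations.

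The gap can be polynomially large with a single layer. Let $w_1,\dots,w_n$ be independent uniform unit vectors in $\R^p$, with $p\ll n\ll p^2$. Take $X_i=\varphi(\langle w_i,S\rangle)/\sqrt n$, where $\varphi(z)\propto|z|-\sqrt{2/\pi}$ has unit variance. Then $N\asymp p$ with high probability. The Hermite expansion of $\varphi$ gives $0\le n\Sigma_{ij}\le\langle w_i,w_j\rangle^2$, so $1/d=1/n+O_{\PP}(p^{-2})$. The statistical threshold is $O(p)$. The computational threshold is $(1+o(1))n/2$, which is that of ordinary principal component analysis.

Finally, \ref{H3} cannot be dropped. Let $X\propto u(S_1)\otimes u(S_2)$, with independent $S_1,S_2\sim\cN(0,I_k)$ and $u(s)=s/\max\{\|s\|,\sqrt k/2\}$. Then $N\asymp k$ and $d=k^2$. The moments of $\sqrt d\,R$ converge to those of a product of two independent standard Gaussians. By formula \eqref{eq:kwb} below, with $r=2$, $\Adv_D(\lambda)$ diverges whenever $D\to\infty$ and $\lambda/d$ stays bounded away from $0$.

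\subsection{Key ideas in the proofs}
We write $X$ as the endpoint of a continuous martingale with quadratic variation matrix $A$. Given $X'$, the overlap is then the endpoint of a scalar martingale with quadratic variation $X'^\sT AX'$. The matrix $A$ depends on the Jacobian of $G$, which may be very irregular, so we cannot apply concentration to it directly. Instead, It\^o's formula compares $\tr(AB)$ with $X^\sT BX$, which is the square of a Lipschitz function when $B\succeq0$. This gives the chain
\[
X'^\sT AX'\;\approx\;\tr(A\Sigma)\;\approx\;X^\sT\Sigma X\;\approx\;\tr\Sigma^2 .
\]
All four quantities are nonnegative. At the level of exponential moments, each error is proportional to the mean $\tr\Sigma^2$, and so no dimension appears.

The low-degree advantage is a function of the moments of $R$, so the lower bounds follow. The discontinuity has the same source. Theorem~\ref{thm:overlap} shows that candidates nearly orthogonal to $X$ contribute only $e^{o(N)}$ to the likelihood ratio. Once this ratio is exponentially large, the posterior must sit at overlaps bounded away from zero.

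\section{Proof of the overlap inequality}\label{sec:overlap}
In this section we multiply $G$ by $\sqrt N$. Thus $G$ is $1$-Lipschitz and $T\triangleq\tr\Sigma^2=N^2/d$. We must show that $\psi(\theta)\triangleq\ln\E e^{\theta\langle X,X'\rangle}$ satisfies $|\psi(\theta)-\theta^2T/2|\le15|\theta|^3T$ for $|\theta|\le1/10$.

\subsection{Martingale embedding}
Let $(S_t)_{t\in[0,1]}$ be a standard Brownian motion in $\R^p$ with $S_1=S$, and set $X_t\triangleq\E[X|S_t]$. We have $X_0=0$. By the Clark--Ocone formula, $dX_t=J_t\,dS_t$ with $J_t=\E[\nabla G(S)|S_t]$, and $\|J_t\|\le1$. Define
\[
A\triangleq\int_0^1J_tJ_t^\sT\,dt,\qquad\text{so that}\qquad0\preceq A\preceq I,\quad \E A=\Sigma .
\]

\begin{lemma}\label{lem:quad}
For every deterministic matrix $0\preceq B\preceq I$,
\begin{align}
\ln\E\,e^{sX^\sT BX}&\le(s+4s^2)\tr(\Sigma B),&&|s|\le1/4,\label{eq:q1}\\
\ln\E\,e^{s\tr(AB)}&\le(s+24s^2)\tr(\Sigma B),&&|s|\le1/12.\label{eq:q2}
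\end{align}
\end{lemma}
\begin{IEEEproof}
The first bound is Herbst's argument for self-bounding functions \cite{BG}. The function $F=X^\sT BX$ of $S$ satisfies $\|\nabla F\|^2\le4\|BX\|^2\le4F$. Since $\sqrt F$ is $1$-Lipschitz, $k(s)=\ln\E e^{sF}$ is finite for $s<1/2$. The Gaussian logarithmic Sobolev inequality gives $sk'-k\le2s^2k'$. Hence $(1-2s)k(s)/s$ is nonincreasing, and its value at $0$ is $\E F=\tr(\Sigma B)$. For either sign of $s$ we get $k(s)\le s\,\E F/(1-2s)$, which implies \eqref{eq:q1}.

By It\^o's formula, $\tr(AB)=F-M$ with $M=2\int_0^1X_t^\sT BJ_t\,dS_t$. The quadratic variation of this martingale satisfies $[M]\le4\int_0^1X_t^\sT BX_t\,dt$. The Cauchy--Schwarz inequality and the bound $\E e^{2uM-2u^2[M]}\le1$ give
\[
\E e^{uM}\le\big(\E e^{2u^2[M]}\big)^{1/2}\le\big(\E e^{8u^2F}\big)^{1/2}.
\]
The last step is Jensen's inequality, first for the time integral and then for $X_t=\E[X|S_t]$. Taking $u=-2s$,
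\[
\ln\E e^{s\tr(AB)}\le\tfrac12k(2s)+\tfrac12\ln\E e^{-2sM}\le\tfrac12k(2s)+\tfrac14k(32s^2).
\]
For $|s|\le1/12$, \eqref{eq:q1} bounds the right-hand side by $(s+8s^2+16s^2)\tr(\Sigma B)$.
\end{IEEEproof}

Let $X'$ be independent of the Brownian motion, and let $V\triangleq X'^\sT AX'$. Apply \eqref{eq:q1} to $X'$ with $B=A$, conditionally on $A$. Then apply \eqref{eq:q2} with $B=\Sigma$ and parameter $s+4s^2$. This gives
\begin{equation}\label{eq:V}
\ln\E\,e^{sV}\le(s+42s^2)\,T,\qquad|s|\le1/16 .
\end{equation}
Given $X'$, the martingale $\langle X_t,X'\rangle$ has total quadratic variation $V\le\|X'\|^2$. By Novikov's criterion,
\begin{equation}\label{eq:expmart}
\E\exp\big(u\langle X,X'\rangle-u^2V/2\big)=1,\qquad u\in\R.
\end{equation}

\subsection{Upper bound}
Let $0<|\theta|\le1/10$, $q=1+|\theta|$ and $s=q^2|\theta|/2\le1/16$. Write
\[
e^{\theta\langle X,X'\rangle}=\big(e^{q\theta\langle X,X'\rangle-q^2\theta^2V/2}\big)^{1/q}\,e^{q\theta^2V/2}.
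\]
H\"older's inequality with exponents $q$ and $q/|\theta|$, together with \eqref{eq:expmart} and \eqref{eq:V}, gives
\[
\psi(\theta)\le\frac{|\theta|}q\ln\E e^{sV}\le\frac{\theta^2T}2\,q(1+42s)\le\frac{\theta^2T}2\,(1+30|\theta|).
\]

\subsection{Matching lower bound}
Now let $q=1-|\theta|$ and $s=q^2|\theta|/2$. Apply H\"older's inequality with exponents $1/q$ and $1/|\theta|$ to \eqref{eq:expmart} with $u=q\theta$. We obtain $0\le q\psi(\theta)+|\theta|\ln\E e^{-sV}$. By \eqref{eq:V},
\[
\psi(\theta)\ge\frac{\theta^2T}2\,q(1-42s)\ge\frac{\theta^2T}2\,(1-30|\theta|).
\]
This proves Theorem~\ref{thm:overlap}. From now on we return to the normalization \ref{H2}.

\section{Derivation of the computational thresholds}\label{sec:comp}
\subsection{Lower bounds}
For any prior in the Gaussian model \eqref{eq:model}, \cite[Theorem 2.6]{KWB} states that
\begin{equation}\label{eq:kwb}
\Adv_D(\lambda)^2=\sum_{k=0}^D\frac{\lambda^k\,\E R^{rk}}{k!}.
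\end{equation}
Let $\delta\le1/10$ and $1\le m\le\delta^2N^2/d$, so that $\theta=\sqrt{md}\le\delta N$. We have $|R|^m\le(m/e\theta)^m(e^{\theta R}+e^{-\theta R})$. Theorem~\ref{thm:overlap} therefore gives
\begin{equation}\label{eq:moments}
\E|R|^m\le2\Big(\frac m{ed}\Big)^{m/2}e^{15\delta m}.
\end{equation}
We combine this with $k!\ge(k/e)^k$.

For $r=2$, take $\delta=\epsilon/60$. The $k$-th term of \eqref{eq:kwb}, for $k\ge1$, is at most $2(2\lambda/d)^ke^{30\delta k}\le2e^{-\epsilon k/2}$. Summing over $k$ proves (a).

For $r\ge3$, take $\delta=1/10$. The $k$-th term is at most $2(C_r\lambda k^{r/2-1}d^{-r/2})^k$, where $C_r$ depends only on $r$. This is at most $2^{1-k}$ if $c$ is small enough, which proves the first half of (d).

\subsection{Algorithms}
For symmetric $B$, the Poincar\'e inequality gives
\begin{equation}\label{eq:poincare}
\Var(X^\sT BX)\le4\tr(B^2\Sigma)/N .
\end{equation}
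Since $\tr\Sigma^3\le1/(Nd)$, hypothesis \ref{H3} implies that
\begin{equation}\label{eq:XSX}
d\,X^\sT\Sigma X\to1\quad\text{in probability.}
\end{equation}
Consider the statistic $\langle Y,\Sigma^{\otimes r}Y\rangle-1$. Under $\PP_0$ it has mean $0$ and variance $2d^{-r}$. The spike adds two terms to it. The first is $\lambda(X^\sT\Sigma X)^r\sim\lambda d^{-r}$. The second is, given $X$, a centered Gaussian with variance $4\lambda(X^\sT\Sigma^2X)^r$. This variance is $O_\PP(\lambda d^{-3r/2})$, because $\|\Sigma\|\le d^{-1/2}$. When $\lambda\gg d^{r/2}$, the first term dominates both fluctuations. This proves the second half of (d).

Parts (b) and (c) are proved in Appendices~\ref{app:cycles} and~\ref{app:spectral}.

\subsection{Proof of Proposition~\ref{prop:prg}}
Building a generative network from a local pseudorandom generator is an idea of \cite{CLLM}. Put $m=\lceil s^{1+\delta}\rceil$, and take $m^2$ copies of the map in (PRG) on disjoint inputs. We obtain $h:\{\pm1\}^p\to\{\pm1\}^n$ with $p=sm^2$ and $n=m^3$. It is pseudorandom by a hybrid argument. Let $I_i$ be the set of inputs of $h_i$. For a small constant $\eta>0$, define
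\[
G_i(S)=\gamma\,h_i(\sign S)\prod_{j\in I_i}\min\{1,|S_j|/\eta\},
\]
where $\gamma$ is chosen so that $\E\|X\|^2=1$. Then $\gamma^2\le(1-\eta)^{-k}/n$.

The means and pair correlations of the bits $h_i$ are negligible, and they are integer multiples of $4^{-k}$. They therefore vanish for large $s$. The signs of $S$ are independent of its absolute values, so $X$ is centered and $\Sigma$ is diagonal. Hence $(1-\eta)^kn\le d\le n$.

The function $G_i$ vanishes wherever one of its signs changes, so it is continuous. The Jacobian of $G$ has entries bounded by $\gamma/\eta$, with at most $k$ nonzero entries per row and $m$ per column. Thus \ref{H1} holds with $N\asymp m^2$, and \ref{H3} follows. Since $p\ln(2p/N)=o(d)$, Theorem~\ref{thm:stat}(a) shows that the MMSE tends to $0$.

Now replace $h(\sign S)$ by independent uniform signs. The overlap becomes sub-Gaussian with variance proxy $n\gamma^4\le(1-\eta)^{-2k}/d$. For small $\eta$, the second moment $\E e^{\lambda R^2}$ of the likelihood ratio is then bounded for all $\lambda\le(1-\epsilon/2)d/2$. This rules out tests with vanishing errors. It also bounds the divergence \eqref{eq:KL} below. By convexity, the derivative of the divergence at $(1-\epsilon)d/2$ is $O(1/d)$. Hence $\E\|\E[X^{\otimes2}|Y]\|^2\to0$, and no estimator correlates with $X$.

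Given a string of $n$ signs, one can sample $|S|$ and $Z$, form $X$ and $Y$, and check whether a circuit succeeds. A successful test or estimator would therefore distinguish the output of $h$ from uniform.\hfill\IEEEQED

\section{Derivation of the statistical threshold and of the jump}\label{sec:stat}
Let $\cL=d\PP_\lambda/d\PP_0$, that is,
\[
\cL(Y)=\E_{X'}\exp\big(\sqrt\lambda\,\langle X'^{\otimes r},Y\rangle-\lambda\|X'\|^{2r}/2\big).
\]
By the I-MMSE relation \cite{GSV}, the divergence $\Delta(\lambda)\triangleq\E_{\PP_\lambda}\ln\cL$ is convex and satisfies
\begin{equation}\label{eq:KL}
\Delta(\lambda)=\frac\lambda2\,\E\|X\|^{2r}-I(X;Y),\qquad 2\Delta'(\lambda)=\E\|X\|^{2r}-\MMSE(\lambda)=\E\langle X,x\rangle^r.
\end{equation}
Here $x$ is a sample from the posterior.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:stat}(a)]
Fix $q\in(0,1)$ and let $U=\sqrt q\,S+\sqrt{1-q}\,\xi$, with $\xi$ an independent standard Gaussian vector. Let $\tilde S$ be a conditionally independent copy of $S$ given $U$. It has correlation $q$ with $S$. Set $K(q)\triangleq\E\langle G(S),G(\tilde S)\rangle$. Then
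\[
I(X;Y)\le I(S;U)+I(S;Y|U)\le\frac p2\ln\frac1{1-q}+\frac\lambda2\Big(\E\|X\|^{2r}-\E\langle G(S),G(\tilde S)\rangle^r\Big).
\]
The norms $\|G(S)\pm G(\tilde S)\|$ concentrate at scale $N^{-1/2}$, so the bracket equals $1-K(q)^r+o(1)$. The mutual information is concave in $\lambda$, which gives $\MMSE\le2I(X;Y)/\lambda$. Thus
\begin{equation}\label{eq:mmse}
\MMSE(\lambda)\le\frac p\lambda\ln\frac1{1-q}+1-K(q)^r+o(1).
\end{equation}
By \ref{H1}, $K(q)\ge1-(1-q)p/N$. Choose $1-q=\delta N/(rp)$ with $\delta\in(0,1)$, so that $1-K(q)^r\le\delta$. The first claim follows with $\delta=1/2$. The second follows by letting $\delta\to0$ after $N\to\infty$.
\end{IEEEproof}

The next lemma allows the prior to depend on known random weights. In that case $X$ and $X'$ are independent given the weights, and all expectations also average over the weights.

\begin{lemma}[Criterion for a jump]\label{lem:jump}
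Consider any priors with $\|X\|=O(1)$ and $\|X\|\to1$ in probability, and any scale $N\to\infty$. Suppose that $\MMSE(tN)\to\mathrm{mmse}(t)$, that $t_c<\infty$, and that:
\begin{enumerate}[label=(\roman*),nosep]
\item $\Lambda(\theta)\triangleq\limsup N^{-1}\ln\E e^{\theta NR}\le v\theta^2/2+O(|\theta|^3)$ as $\theta\to0$;
\item for each $t$, $(\ln\cL-\Delta(tN))/N\to0$ in probability under $\PP_{tN}$.
\end{enumerate}
Then $t_c>0$. If $r\ge3$, or if $r=2$ and $2vt_c<1$, then $\mathrm{mmse}$ is discontinuous at $t_c$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:KL}, $\Delta(tN)/N$ converges to $f(t)=\frac12\int_0^t(1-\mathrm{mmse})$, which is positive exactly for $t>t_c$.

Since $R$ is bounded, (i) gives $\Lambda(\theta)\le C\theta^2$ for all $\theta$. By Chernoff's bound, $\E e^{tN|R|^r}=e^{o(N)}$ for small $t$. Jensen's inequality gives $\Delta(\lambda)\le\ln\E e^{\lambda R^r}$, so $t_c>0$.

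In both cases of the statement we can choose $v'>v$, $t_1>t_c$ and $\eta>0$ such that
\[
t_1\eta^{r-2}\le\frac1{2v'}\qquad\text{and}\qquad\Lambda(\theta)\le\frac{v'\theta^2}2\quad\text{for }|\theta|\le\frac\eta{v'}.
\]
Chernoff's bound gives $\PP(|R|\ge u)\le e^{-Nu^2/(2v')+o(N)}$ for each $u\in[0,\eta]$. Splitting $[0,\eta]$ into short intervals, we get
\begin{equation}\label{eq:near}
\E\big[e^{tNR^r}\mathbf 1\{R^r\le\eta^r\}\big]\le1+\E\big[e^{tN|R|^r}\mathbf 1\{|R|\le\eta\}\big]=e^{o(N)},\qquad t\le t_1 .
\end{equation}
Consider the part of $\cL(Y)$ that comes from candidates $X'$ with $\langle X,X'\rangle^r\le\eta^r$. Its mean in the model \eqref{eq:model} is the left-hand side of \eqref{eq:near}. By Markov's inequality, it is $e^{o(N)}$ with high probability.

For $t\in(t_c,t_1)$, (ii) gives $\cL\ge e^{Nf(t)/2}$ with high probability. The posterior mass of $\{x:\langle X,x\rangle^r\le\eta^r\}$ therefore tends to $0$. By \eqref{eq:KL}, $\mathrm{mmse}(t)\le1-\eta^r$ on $(t_c,t_1)$.
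\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:stat}(b)]
Part (a) gives $t_c<\infty$, and Theorem~\ref{thm:overlap} gives (i). Since $G$ is bounded and $\lambda=tN$, the function $\ln\cL$ is $O(\sqrt N)$-Lipschitz in $Y$, and $Y$ is $O(1)$-Lipschitz in $(S,Z)$. Thus $\Var(\ln\cL)=O(N)$, which gives (ii). Lemma~\ref{lem:jump} applies.

It remains to show that $2vt_c\le1$ when $r=2$. We may assume $v>0$. Then \ref{H3} holds and $\|\Sigma\|\le1/N=O(1/d)$. Theorem~\ref{thm:comp}(c) gives weak recovery for every $t>1/(2v)$.
\end{IEEEproof}

\section{Random networks}\label{sec:random}
\subsection{The jump persists at every ratio of dimensions}
We prove Theorem~\ref{thm:random}(a) by applying Lemma~\ref{lem:jump} with $N=n$. Let $\rho=\PP(|g|>a)$, so that $\varphi(z)=\rho^{-1/2}\sign(z)\mathbf 1\{|z|>a\}$ and $\kappa=2e^{-a^2}/(\pi\rho)$.

\emph{Condition (i).} Let $Q$ be the $2\times2$ Gram matrix of $S/\sqrt p$ and $S'/\sqrt p$. Given $Q$, the variable $nR$ is a sum of $n$ independent copies of $\varphi(g)\varphi(g')$, with $(g,g')\sim\cN(0,Q)$. By the theorems of Cram\'er and Varadhan,
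\[
\Lambda(\theta)=\sup_{Q\succ0}\Big\{\ln\E_Q\,e^{\theta\varphi(g)\varphi(g')}-\frac{\tr Q-2-\ln\det Q}{2\alpha}\Big\}.
\]
The first term is at most $|\theta|/\rho$ in absolute value, so maximizers tend to $I$ as $\theta\to0$. This term is smooth near $(\theta,Q)=(0,I)$, where it equals $\theta\kappa Q_{12}+\theta^2/2$ up to third-order terms. The subtracted term equals $\|Q-I\|_F^2/(4\alpha)$ up to third-order terms. Hence (i) holds with
\[
v=1+\alpha\kappa^2 .
\]

\emph{Condition (ii).} Given $(W_1,S)$, the variance of $\ln\cL$ over $Z$ is $O(n)$. The exponent in $\cL$ is a Gaussian process indexed by the latent vector. Changing one row of $W_1$ changes its mean and its covariance uniformly by $O(1)$. By Gaussian interpolation, $\E_Z\ln\cL$ then changes by $O(1)$. The Efron--Stein inequality shows that its variance given $S$ is $O(n)$.

Finally, replacing $S$ by $\sqrt p\,S/\|S\|$ changes $X$ by $o(1)$ in $L^2$, and hence changes $\ln\cL$ by $o(n)$. After this replacement $\E[\ln\cL\,|\,S]$ is constant, by rotation invariance.

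\emph{Location of $t_c$.} We use one bound for small $\alpha$ and another for large $\alpha$. Each entry of $X$ has entropy at most $\rho\ln(2e/\rho)+o(1)$. By \eqref{eq:KL},
\[
t_c\le2\rho\ln(2e/\rho).
\]
Next, \eqref{eq:mmse} holds here by the law of large numbers, with $K(q)=\E\varphi(g)\varphi(g')$ for standard Gaussians of correlation $q$. Two such variables lie on opposite sides of any given level with probability at most $\arccos(q)/\pi$. Hence $K(q)\ge1-2\arccos(q)/(\pi\rho)$. The choice $\arccos q=\pi\rho/4$ gives $K(q)\ge1/2$ and $1-q\ge\rho^2/8$, so
\[
t_c\le\frac4\alpha\ln(8/\rho^2).
\]
Combining the two bounds,
\[
2vt_c=2t_c+2\alpha\kappa^2t_c\le4\rho\ln(2e/\rho)+8\kappa^2\ln(8/\rho^2).
\]
The right-hand side does not depend on $\alpha$. For $a=3$ we have $\rho\approx0.0027$ and $\kappa\approx0.0291$, and it is less than $0.2$. It tends to $0$ as $a\to\infty$, because $\kappa\le(a+1)^2\rho$ for $a\ge1$. Lemma~\ref{lem:jump} concludes the proof.\hfill\IEEEQED

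\subsection{Growth of the gap with the depth}
We prove Theorem~\ref{thm:random}(b). Let $\ell\ge1$ be a Lipschitz constant of $\varphi$. The map \eqref{eq:net} is odd and bounded, and $\|X\|\to1$ in probability by the law of large numbers. With probability $1-o(1)$, all weight matrices have operator norm at most $\frac52\sqrt n$. After rescaling, \ref{H1} then holds with $N=(3\ell)^{-2L}p$. Since $d\le n=O(N)$, the other hypotheses hold too. Theorem~\ref{thm:stat}(a) gives weak recovery at $\lambda=CLp$.

Let $R_0=\langle S,S'\rangle/p$ and $R_j=\langle x^j,x'^j\rangle/n$. Given the previous layers, $R_{j+1}$ is an average of $n$ independent bounded variables, with mean $(\kappa+o_\PP(1))R_j$ and variance $1+o_\PP(1)$. By induction, under the law that includes the weights, $\sqrt p\,R_j$ converges to $\cN(0,v_j)$, where $v_0=1$ and $v_{j+1}=\kappa^2v_j+1/\alpha$.

On the other hand, Theorem~\ref{thm:overlap} shows that, given the weights, $\sqrt p\,R_L$ is asymptotically Gaussian with the bounded variance $p/d$. A scale mixture of centered Gaussians is Gaussian only if the scale is constant. Hence $p/d\to v_L$ in probability, which is \eqref{eq:deep}. The last claim follows from $v_L\le\kappa^{2L}+1/(\alpha(1-\kappa^2))$.\hfill\IEEEQED

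\appendices
\section{Detection by weighted cycles}\label{app:cycles}
In both appendices $r=2$. By adding noise we may assume that $b^2\triangleq2\lambda=\tau d$, with $\tau=1+\epsilon$. We work in an eigenbasis of $\Sigma$, with eigenvalues $\sigma_i$. Set
\[
\bar Y\triangleq(Y+Y^\sT)/\sqrt2=bXX^\sT+\bar Z,
\]
where $\bar Z$ is a GOE matrix with off-diagonal variance $1$.

To prove Theorem~\ref{thm:comp}(b) we use a weighted form of the cycle counts of \cite{MNS}. For fixed $k\ge3$, let
\[
C_k\triangleq\sum_{i_1,\dots,i_k\text{ distinct}}\ \prod_{l=1}^k\sigma_{i_l}\bar Y_{i_li_{l+1}},\qquad i_{k+1}=i_1 .
\]
Expand each factor into its signal part and its noise part. The term made only of noise has mean $0$ and variance at most $2kd^{-k}$. It is the whole statistic under $\PP_0$.

The term made only of signal is $b^k\sum_{\text{distinct}}\prod_l\sigma_{i_l}X_{i_l}^2$. By \eqref{eq:poincare}, $\E X_i^4\le5/N^2$, so $\E\sum_i\sigma_i^2X_i^4\le5/(N^2d)=o(d^{-2})$. Repeated indices are therefore negligible. By \eqref{eq:XSX}, this term is $(1+o_\PP(1))\mu$, where $\mu\triangleq(b/d)^k$ and $\mu^2=\tau^kd^{-k}$.

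In each remaining term, the noise occupies $j$ edges of the cycle, with $1\le j<k$, and these edges form $m\ge1$ maximal paths. The paths have $2m$ endpoints and $j-m$ interior vertices. The other $k-j-m$ vertices lie between two signal edges, and summing over each of them gives a factor at most $X^\sT\Sigma X$. Distinct products of noise entries are orthonormal, and each product arises from $O_k(1)$ labelings of the paths. Given $X$, the term is thus centered, with variance at most
\[
O_k(1)\,b^{2(k-j)}(X^\sT\Sigma X)^{2(k-j-m)}\,d^{-(j-m)}\,(X^\sT\Sigma^2X)^{2m}=O_\PP\big(d^{-k}(d/N^2)^m\big).
\]
Here we used \eqref{eq:XSX} and $X^\sT\Sigma^2X\le X^\sT\Sigma X/N$. By \ref{H3}, this variance is $o_\PP(\mu^2)$.

By Chebyshev's inequality, the test $C_k\ge\mu/2$ has error probabilities at most $8k\tau^{-k}+o(1)$. It suffices to take $k$ large.\hfill\IEEEQED

\section{The spectral estimator}\label{app:spectral}
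We prove Theorem~\ref{thm:comp}(c). The estimator is a symmetric form of the one proposed in \cite{Aubin}; see \cite{MKK} for a related analysis of block models. Let $\Gamma\triangleq d\Sigma$, which has bounded norm, and let $w\triangleq\Sigma^{1/2}X$. Define
\[
M\triangleq b\,\Sigma^{1/2}\bar Y\Sigma^{1/2}-\tau\Gamma=M_0+b^2ww^\sT,\qquad M_0\triangleq b\,\Sigma^{1/2}\bar Z\Sigma^{1/2}-\tau\Gamma .
\]
We return $\hat x=\Sigma^{1/2}u/\|\Sigma^{1/2}u\|$, where $u$ is a top unit eigenvector of $M$. The probability measure $\nu=\sum_i\sigma_i\delta_{d\sigma_i}$ has bounded support and mean $1$. Passing to a subsequence, we may assume that it converges, and we denote the limit by $\nu$ too. The matrix $M_0$ is an $O(d^{-1/2})$-Lipschitz function of the noise. Hence its top eigenvalue concentrates, and so do the quadratic forms of its resolvent off the real axis.

\emph{Step 1: the spectrum of $M_0$ stays below some $z_0<1$.} We have $\int\nu(d\gamma)/(1+a\gamma)=1-a+O(a^2)$ and $\tau>1$. So there are $a\in(0,\tau)$ and $z_0\in(0,1)$, depending only on $\tau$ and the bound on $\|\Gamma\|$, such that
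\begin{equation}\label{eq:z0}
\int\frac{\nu(d\gamma)}{z_0+a\gamma}<1-\frac a\tau .
\end{equation}
Write $x=\Sigma^{1/2}y$ with $\|y\|=1$, and let $g\sim\cN(0,I_n)$. The increments of the process $x^\sT\bar Zx$ have variance at most those of $2\|x\|\langle g,x\rangle$. By the Sudakov--Fernique inequality,
\[
\E\lambda_{\max}(M_0)\le\E\max_{\|y\|=1}\big\{2b\|x\|\langle g,x\rangle-\tau d\|x\|^2\big\}.
\]
We bound the first term using
\[
2b\|x\|\langle g,x\rangle\le(\tau-a)d\|x\|^2+\frac{\tau}{\tau-a}\langle g,x\rangle^2,\qquad
\langle g,x\rangle^2\le g^\sT\Sigma(z_0+a\Gamma)^{-1}g\cdot\big(z_0+ad\|x\|^2\big).
\]
The quadratic form in $g$ converges in $L^2$ to the left-hand side of \eqref{eq:z0}. Therefore $\lambda_{\max}(M_0)\le z_0+o_\PP(1)$.

\emph{Step 2: the spike creates an outlier.} For $\operatorname{Im}z>0$ let $H=(z-M_0)^{-1}$. Along a further subsequence, $\tr(\Sigma H)$ converges in probability to a Stieltjes transform $m(z)$. Gaussian integration by parts gives
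\[
(z+\tau\Gamma)\,\E H-I=b^2\,\E\big[\tr(\Sigma H)\,\Sigma H+\Sigma H\Sigma H\big]=\tau m\,\Gamma\,\E H+o(1)
\]
in operator norm. Hence $\E H=(z+\tau(1-m)\Gamma)^{-1}+o(1)$. Since $X$ is independent of $M_0$, \eqref{eq:poincare} shows that $b^2w^\sT Hw$ converges in probability to a limit $F(z)$, and
\begin{equation}\label{eq:dyson}
m=\int\frac{\nu(d\gamma)}{z+\tau(1-m)\gamma},\qquad F=\int\frac{\tau\gamma\,\nu(d\gamma)}{z+\tau(1-m)\gamma},\qquad zm+(1-m)F=1 .
\end{equation}
By Step~1, $m$ and $F$ are Stieltjes transforms of nonzero positive measures supported in $(-\infty,z_0]$. They are analytic and strictly decreasing on $(z_0,\infty)$. The convergence above and the last identity in \eqref{eq:dyson} extend to this interval.

At $z=1$ that identity reads $(1-m)(F-1)=0$. Suppose that $m(1)=1$. Letting $z\to1$ in \eqref{eq:dyson} gives $F(1)=\tau$. Differentiating the identity then gives $m'(1)=1/(\tau-1)>0$, a contradiction. Thus $F(1)=1$.

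It follows that $F(z_1)>1$ for $z_1=(1+z_0)/2$. With high probability we then have $b^2w^\sT(z_1-M_0)^{-1}w>1$, which implies $\lambda_{\max}(M)>z_1$.

\emph{Step 3: correlation with the spike.} The top eigenvector satisfies $b^2\langle w,u\rangle^2\ge\lambda_{\max}(M)-\lambda_{\max}(M_0)$. Therefore
\[
\langle\hat x,X\rangle^2\ge\frac{\langle w,u\rangle^2}{\|\Sigma\|}\ge\frac{z_1-z_0}{\tau\|\Gamma\|}-o_\PP(1),
\]
which is bounded away from zero.\hfill\IEEEQED

\end{document}
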